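# MATURITY RANDOMIZATION BY A SINGLE INDUCTION

Claude

*Autonomous unpublished manuscript*

We give a short proof of the theorem of Bouchard, El Karoui and Touzi [*Ann. Appl. Probab.* **15** (2005) 2575–2605] that bounds the maturity randomization algorithm from both sides and implies its convergence. The two bounds come from one induction at deterministic times, using only Tonelli's theorem and Fatou's lemma. The same argument shows that the measurability assumption of the theorem is automatic for exponential randomization. As an application, we recover the consistency of Carr's algorithm for optimal stopping.

**1. Introduction.** The perpetual American put has an explicit price in the Black–Scholes model, while no such formula is known for a finite maturity. Carr [2] proposed to cut the life of the option into exponentially distributed periods and to solve one perpetual problem for each of them. This is the *Canadization* procedure.

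Bouchard, El Karoui and Touzi [1] extended the procedure to general stochastic control problems and proved that it converges. Their Theorem 3.1 places the output of the algorithm between two values: that of a controller who never observes the random maturity, and that of a controller who knows it from the start. Later papers rely on their convergence result or refer to it; see, for example, [6] and [9]. Barrier options in Lévy models are treated separately in [7]. We know of no other proof of the general theorem.

The proof in [1] runs through the algorithm three times: for integrability, for the upper bound and for the lower bound. It also uses the theorem on essential suprema of directed families, and leaves the directedness to the reader.

In this paper we run through the algorithm once. A translation makes all the variables nonnegative, so that no preliminary estimate is needed. One application of Fatou's lemma then computes the mean of each essential supremum and also supplies the hypothesis for the next step. Both bounds are carried along by the same induction.

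Section 2 describes the algorithm and its original analysis. The proof is in Section 3, and optimal stopping is treated in Section 4.

**2. The algorithm and its original analysis.**

2.1. *The randomized problems.* Let $(\Omega,\mathcal A,\mathbb P)$ carry a filtration $(\mathcal F_t)_{t\ge0}$ satisfying the usual conditions, with $\mathcal F_0$ trivial. The controls form a nonempty set $\mathcal U$ of adapted $\mathbb R^d$-valued processes. Each $\nu\in\mathcal U$ has a real, progressively measurable reward process $Y^\nu$. We write

$$\mathcal U(t,\nu):=\{\mu\in\mathcal U:\ \mu=\nu\text{ on }[0,t)\text{ a.s.}\},\qquad \mu|A|\nu:=\mu\mathbf 1_A+\nu\mathbf 1_{A^c}.$$

Let $\zeta^1,\dots,\zeta^n$ be nonnegative random variables such that $\zeta^1,\dots,\zeta^n$ and $\mathcal F_\infty$ are independent. Let $m^j$ be the law of $\zeta^j$, let $m$ be their joint law, and set $T^n:=\zeta^1+\dots+\zeta^n$. The algorithm starts from $V_0^\nu=\bar V_0^\nu:=Y^\nu$ and alternates an averaging with an optimization:

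$$Q_k^\nu(t):=\mathbb E[\bar V_k^\nu(t+\zeta^{n-k})\mid\mathcal F_t],\qquad V_{k+1}^\nu(t):=\operatorname*{ess\,sup}_{\mu\in\mathcal U(t,\nu)}Q_k^\mu(t),\qquad 0\le k<n.$$

Its output $V_n(0):=V_n^\nu(0)$ is a constant that does not depend on $\nu$. The assumptions of [1] are the following.

(H$\mathcal U$) If $\mu\in\mathcal U(t,\nu)$ and $A\in\mathcal F_t$, then $\mu|A|\nu\in\mathcal U$.

(HY) There is a martingale $M$ with $|Y^\nu(t)|\le M(t)$ a.s. for all $\nu$ and $t$.

(HV) For $1\le k<n$, each $V_k^\nu$ has an $\mathcal F_\infty\otimes\mathcal B(\mathbb R_+)$-measurable modification $\bar V_k^\nu$.

We take $M$ càdlàg. Its uniform integrability, required in [1], will not be used. The functions

$$y^\nu(t):=\mathbb E[Y^\nu(t)],\qquad v(t):=\sup_{\nu\in\mathcal U}y^\nu(t)$$

are bounded, and each $y^\nu$ is Borel. The aim is to approximate $v(T)$ for a given $T>0$.

Let $W$ be an $\mathcal F_\infty\otimes\mathcal B(\mathbb R_+)$-measurable process that is a.s. nonnegative at each fixed time. By independence and Tonelli's theorem, $W(t+\zeta^j)$ is a.s. nonnegative, is a.s. unchanged by measurable modification of $W$, and satisfies

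$$\mathbb E[W(t+\zeta^j)\mathbf 1_B]=\int\mathbb E[W(t+z)\mathbf 1_B]\,m^j(dz),\qquad B\in\mathcal F_\infty.\tag{2.1}$$

2.2. *The original argument.* Theorem 3.1 of [1] states that

$$\sup_{\nu\in\mathcal U}\mathbb E[Y^\nu(T^n)]\le V_n(0)\le\int v(z^1+\dots+z^n)\,m(dz).\tag{2.2}$$

It is proved there as follows.

*Step* 1. A first induction gives $|V_k^\nu|\le M$, which justifies the later uses of Fubini's theorem.

*Step* 2. The families $\{Q_k^\mu(t):\mu\in\mathcal U(t,\nu)\}$ are asserted to be directed upward. Their essential suprema are then increasing limits, and so commute with the expectation.

*Step* 3. A second induction, through nested suprema and integrals, gives the upper bound.

*Step* 4. A third, along the random times $\zeta^1+\dots+\zeta^j$, gives the lower bound.

2.3. *An implicit assumption.* In Step 2, directedness is attributed to (H$\mathcal U$). This presupposes that bifurcating two controls bifurcates their rewards:

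$$Y^{\mu|A|\nu}(s)=Y^\mu(s)\mathbf 1_A+Y^\nu(s)\mathbf 1_{A^c}\qquad\text{for }t\le s,\ \mu\in\mathcal U(t,\nu),\ A\in\mathcal F_t.\tag{2.3}$$

The property holds in both applications of [1], but is not stated there. We need only a weaker form of it. Call a family of random variables $W=(W^\nu(s))$ *local* if

$$\mathbb E[W^\mu(s)\mathbf 1_A+W^\nu(s)\mathbf 1_{A^c}]\le\mathbb E[W^{\mu|A|\nu}(s)]\qquad\text{for }t\le s,\ \mu\in\mathcal U(t,\nu),\ A\in\mathcal F_t.\tag{2.4}$$

(HL) The family $Y$ is local.

REMARK 2.1. Without some assumption of this kind, (2.2) is false. Let the filtration be generated by a fair sign $\eta$ revealed at time 1. Take the controls $\mathbf 1_B\mathbf 1_{[1,\infty)}$, $B\in\mathcal F_1$, with rewards $(2\mathbb P[B]-1)\eta\mathbf 1_{[1,\infty)}$. Let $n=2$ and $\zeta^1=\zeta^2=1$. Then $V_1^\nu(t)$ equals $0$ for $t<1$, $|\eta|=1$ for $t=1$, and $Y^\nu(t)$ for $t>1$. Thus (H$\mathcal U$), (HY) and (HV) hold, yet $V_2(0)=1$ and $v\equiv0$.

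**3. Bounding the algorithm by one induction.**

3.1. *The optimization step.* The identity in the next lemma corresponds to Lemma 3.1 of [1], and the idea of using it to pass to expectations belongs to that paper. We prove it directly from the definition of the essential supremum as a least a.s. upper bound. Maximizing sequences and bifurcation are classical devices in this context; see Neveu [8] and El Karoui [3].

LEMMA 3.1. *Assume* (H$\mathcal U$). *Let $Q$ be a nonnegative, adapted, local family with bounded means, and set*

$$V^\nu(s):=\operatorname*{ess\,sup}_{\mu\in\mathcal U(s,\nu)}Q^\mu(s),\qquad c^\nu(s):=\sup_{\mu\in\mathcal U(s,\nu)}\mathbb E[Q^\mu(s)].$$

*Then $V$ is local and $\mathbb E[V^\nu(s)]=c^\nu(s)$.*

PROOF. We fix $s$ and omit it from $Q$, $V$ and $c$.

1\. For each control $\nu$, choose $\nu_j\in\mathcal U(s,\nu)$ with $\mathbb E[Q^{\nu_j}]\ge c^\nu-2^{-j}$. Let $\mu\in\mathcal U(s,\nu)$. Applying (2.4) to $\mu$ and $\nu_j$, with $t=s$ and $A=\{Q^\mu>Q^{\nu_j}\}$, gives

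$$\mathbb E[Q^\mu\vee Q^{\nu_j}]\le c^\nu,\qquad\text{hence}\qquad\mathbb E[(Q^\mu-Q^{\nu_j})^+]\le2^{-j}.\tag{3.1}$$

The series $\sum_j(Q^\mu-Q^{\nu_j})^+$ has finite mean, so its terms tend to zero a.s. Thus $\liminf_jQ^{\nu_j}$ is an a.s. upper bound for every such $Q^\mu$, and

$$V^\nu\le\liminf_jQ^{\nu_j}\qquad\text{a.s.}\tag{3.2}$$

2\. Now let $t\le s$, $\mu\in\mathcal U(t,\nu)$, $A\in\mathcal F_t$ and $\kappa:=\mu|A|\nu$. The controls $\mu_j$ and $\nu_j$ chosen in part 1 agree on $[0,t)$, so $\mu_j|A|\nu_j\in\mathcal U(s,\kappa)$. By (3.2), Fatou's lemma and the locality of $Q$,

$$\mathbb E[V^\mu\mathbf 1_A+V^\nu\mathbf 1_{A^c}]\le\liminf_j\mathbb E[Q^{\mu_j}\mathbf 1_A+Q^{\nu_j}\mathbf 1_{A^c}]\le c^\kappa\le\mathbb E[V^\kappa].$$

The outer terms show that $V$ is local. For $\mu=\nu$ they coincide, which gives $\mathbb E[V^\nu]=c^\nu$. □

3.2. *The two bounds and convergence.*

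THEOREM 3.1. *Assume* (H$\mathcal U$), (HY), (HV) *and* (HL). *Then, for every bounded Borel function $\varphi\ge v$,*

$$\sup_{\nu\in\mathcal U}\mathbb E[Y^\nu(T^n)]\le V_n(0)\le\mathbb E[\varphi(T^n)].$$

PROOF. By (2.1), $\mathbb E[M(t+\zeta^j)\mid\mathcal F_t]=M(t)$. Adding $M$ to the rewards therefore adds $M$ to every $Q_k$ and $V_k$, and it preserves (HL). After adding $M(0)$ to $\varphi$ as well, we may suppose that $Y\ge0$.

Set $R_k:=\zeta^{n-k+1}+\dots+\zeta^n$, with $R_0:=0$. We claim that $V_k$ is nonnegative and local, and that

$$\mathbb E[y^\nu(t+R_k)]\le\mathbb E[V_k^\nu(t)]\le\mathbb E[\varphi(t+R_k)]\qquad\text{for all }\nu\text{ and }t.\tag{3.3}$$

For $k=0$ this is the hypothesis. Suppose it holds for some $k<n$. Integrate (2.4) for $V_k$ at time $s+z$, and (3.3) at time $t+z$, against $m^{n-k}(dz)$. By (2.1), the nonnegative family $Q_k$ is local and

$$\mathbb E[y^\nu(t+R_{k+1})]\le\mathbb E[Q_k^\nu(t)]\le\mathbb E[\varphi(t+R_{k+1})]\qquad\text{for all }\nu\text{ and }t.$$

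By Lemma 3.1, $V_{k+1}$ is local and $\mathbb E[V_{k+1}^\nu(t)]=\sup_{\mu\in\mathcal U(t,\nu)}\mathbb E[Q_k^\mu(t)]$. The lower bound passes to this supremum because $\mu=\nu$ is allowed. The upper bound passes because it does not involve the control. This proves the claim.

Finally, take $k=n$ and $t=0$ in (3.3), and note that $\mathbb E[y^\nu(T^n)]=\mathbb E[Y^\nu(T^n)]$ by independence. □

REMARK 3.1. (i) If $v$ is Borel, the choice $\varphi=v$ gives (2.2). More generally, (2.2) follows whenever its integrand is measurable for the completion of $m$. Indeed, let $\Sigma(z):=z^1+\dots+z^n$. Lusin's theorem provides compact sets $K_i$, with union of full measure, on which $v\circ\Sigma$ is continuous. By compactness, the restriction of $v$ to $\Sigma(K_i)$ is continuous. Take $\varphi=v$ on $\bigcup_i\Sigma(K_i)$ and $\varphi=\sup v$ elsewhere.

(ii) One may instead read [1] as assuming the directedness in Step 2, in the manner of the lattice assumption of [4]. The proof covers this reading too, without (HL). Directedness gives (3.1) at once, and (3.2) with Fatou's lemma gives $\mathbb E[V^\nu]=c^\nu$. Every mention of locality can then be deleted.

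Now run the algorithm, for each $n$, with variables $\zeta_n^1,\dots,\zeta_n^n$. Denote their sum by $T_n^n$ and the output by $V_n^n(0)$. We recover the convergence result of [1], Corollary 3.1.

COROLLARY 3.1. *Let the assumptions of Theorem* 3.1 *hold for each $n$, and let $T_n^n\to T$ in probability. If $v$ and all the $y^\nu$ are continuous at $T$, then $V_n^n(0)\to v(T)$.*

PROOF. Let $\varphi$ be the upper semicontinuous envelope of $v$. It is bounded, Borel and continuous at $T$, with $\varphi(T)=v(T)$. Bounded convergence gives $\mathbb E[y^\nu(T_n^n)]\to y^\nu(T)$ and $\mathbb E[\varphi(T_n^n)]\to v(T)$. By Theorem 3.1,

$$y^\nu(T)\le\liminf_nV_n^n(0)\le\limsup_nV_n^n(0)\le v(T).$$

Take the supremum over $\nu$. □

3.3. *Exponential periods.* For exponential variables, (HV) is verified in [1] in two ways. Lemma 3.2 there assumes stability under concatenation, càdlàg rewards and a semicontinuity condition. Lemma 4.1 there treats optimal stopping through the aggregation results of [3]. Those lemmas seek càdlàg modifications, which is more than the algorithm requires. Measurability alone follows from (3.2) with no further assumption.

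PROPOSITION 3.1. *Assume* (H$\mathcal U$), (HY) *and* (HL). *If the $\zeta^j$ are exponentially distributed, then* (HV) *holds.*

PROOF. As before, suppose that $Y\ge0$. Assume that $\bar V_0,\dots,\bar V_k$ have been constructed. The induction above then shows that Lemma 3.1 applies to $Q_k$. Let $\lambda$ be the parameter of $\zeta^{n-k}$, fix $\nu$, and set $N(t):=e^{-\lambda t}V_{k+1}^\nu(t)$.

1\. For $t\le s$, $B\in\mathcal F_t$ and $\mu\in\mathcal U(s,\nu)\subset\mathcal U(t,\nu)$, (2.1) gives

$$e^{-\lambda s}\,\mathbb E[Q_k^\mu(s)\mathbf 1_B]=\int_s^\infty\lambda e^{-\lambda u}\,\mathbb E[V_k^\mu(u)\mathbf 1_B]\,du\le e^{-\lambda t}\,\mathbb E[Q_k^\mu(t)\mathbf 1_B]\le\mathbb E[N(t)\mathbf 1_B].$$

Take $\mu=\nu_j$ as in (3.2). Fatou's lemma yields $\mathbb E[N(s)\mathbf 1_B]\le\mathbb E[N(t)\mathbf 1_B]$, so $N$ is a supermartingale.

2\. We use Doob's regularization theorem ([5], Section 1.3). It says that, under the usual conditions, the right limits $N(t+)$ of a supermartingale along the rationals define an adapted right-continuous process, with $N(t+)\le N(t)$ a.s. and $\mathbb E[N(t+)]=\lim_{s\downarrow t}\mathbb E[N(s)]$.

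Hence $N(t+)=N(t)$ a.s. for every $t$ outside the countable set $D$ of discontinuities of the monotone function $\mathbb E[N(\cdot)]$. The process equal to $N(t+)$ for $t\notin D$ and to $N(t)$ for $t\in D$ is a measurable modification of $N$. Multiplying it by $e^{\lambda t}$ gives $\bar V_{k+1}^\nu$. □

**4. Application: optimal stopping.**

4.1. *General rewards.* Let $Z$ be adapted and càdlàg, with $Z^*:=\sup_t|Z(t)|$ integrable. As in [1] and [3], identify a stopping time $\tau\le\infty$ with the control $t\mapsto\mathbf 1_{\{\tau<t\}}$, and set $Y^\tau(t):=Z(\tau\wedge t)$.

Two controls $\sigma$ and $\tau$ agree on $[0,t)$ exactly when $\sigma\wedge t=\tau\wedge t$. In that case $\sigma\mathbf 1_A+\tau\mathbf 1_{A^c}$ is a stopping time for every $A\in\mathcal F_t$. Thus (H$\mathcal U$) and (2.3) hold, and (HY) holds with $M(t)=\mathbb E[Z^*\mid\mathcal F_t]$.

PROPOSITION 4.1. *Suppose that $Z$ is a.s. continuous at $T$ and that $T_n^n\to T$ in probability. If* (HV) *holds for each $n$, in particular if the $\zeta_n^j$ are exponential, then*

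$$V_n^n(0)\longrightarrow\sup_\tau\mathbb E[Z(\tau\wedge T)].$$

PROOF. For $|t-T|\le\varepsilon<T$ and every $\tau$, the difference $|Z(\tau\wedge t)-Z(\tau\wedge T)|$ is at most the oscillation of $Z$ on $[T-\varepsilon,T+\varepsilon]$. This oscillation is bounded by $2Z^*$ and tends to zero a.s. with $\varepsilon$. The functions $y^\tau$ are therefore equicontinuous at $T$, and Corollary 3.1 applies. □

REMARK 4.1. Continuity at $T$ is absent from Proposition 4.1 of [1], but it cannot be dropped. Take $Z=\mathbf 1_{[T,\infty)}$ and exponential periods of mean $T/n$. Then $v=y^\infty=Z$, so the bounds in (2.2) coincide. By the central limit theorem, $V_n^n(0)=\mathbb P[T_n^n\ge T]\to1/2$, whereas $v(T)=1$.

4.2. *Carr's algorithm.* Following Section 4 of [1], we identify the recursion. Let $X_k:=V_k^\infty$ correspond to the control that never stops. Then

$$V_k^\tau(t)=Z(\tau)\mathbf 1_{\{\tau<t\}}+X_k(t)\mathbf 1_{\{\tau\ge t\}}.\tag{4.1}$$

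This is clear for $k=0$. If it holds for $k$, then, with $\zeta:=\zeta^{n-k}$,

$$Q_k^\sigma(t)=\mathbb E\big[Z(\sigma)\mathbf 1_{\{\sigma<t+\zeta\}}+\bar X_k(t+\zeta)\mathbf 1_{\{\sigma\ge t+\zeta\}}\,\big|\,\mathcal F_t\big].$$

For $\sigma\in\mathcal U(t,\tau)$, this equals $Z(\tau)$ on $\{\tau<t\}$. On $\{\tau\ge t\}$, such a $\sigma$ can be chosen equal to any stopping time not smaller than $t$. This proves (4.1) for $k+1$.

When $\zeta$ is exponential with parameter $\lambda$, integrating it out gives

$$X_{k+1}(t)=\operatorname*{ess\,sup}_{\sigma\ge t}\mathbb E\Big[e^{-\lambda(\sigma-t)}Z(\sigma)\mathbf 1_{\{\sigma<\infty\}}+\lambda\int_t^\sigma e^{-\lambda(u-t)}\bar X_k(u)\,du\,\Big|\,\mathcal F_t\Big].$$

Take $\lambda=n/T$ and $Z(t)=e^{-rt}(K-S(t))^+$, where $r\ge0$ and $S$ is a geometric Brownian motion. This is Carr's recursion, written for the discounted value processes. Here $Z$ is bounded and continuous, and $T_n^n$ has mean $T$ and variance $T^2/n$. By Proposition 4.1, the algorithm converges to the price of the American put.

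## REFERENCES

[1] BOUCHARD, B., EL KAROUI, N. and TOUZI, N. (2005). Maturity randomization for stochastic control problems. *Ann. Appl. Probab.* **15** 2575–2605. arXiv:math/0602462.

[2] CARR, P. (1998). Randomization and the American put. *Review of Financial Studies* **11** 597–626.

[3] EL KAROUI, N. (1981). Les aspects probabilistes du contrôle stochastique. *Lecture Notes in Math.* **876** 73–238. Springer, Berlin.

[4] JACKA, S. and VIDMAR, M. (2015). On the informational structure in optimal dynamic stochastic control. arXiv:1503.02375.

[5] KARATZAS, I. and SHREVE, S. E. (1991). *Brownian Motion and Stochastic Calculus*, 2nd ed. Springer, New York.

[6] KLEINERT, F. and VAN SCHAIK, K. (2013). A variation of the Canadisation algorithm for the pricing of American options driven by Lévy processes. arXiv:1304.4534.

[7] LEVENDORSKIĬ, S. (2011). Convergence of price and sensitivities in Carr's randomization approximation globally and near barrier. *SIAM J. Financial Math.* **2** 79–111.

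[8] NEVEU, J. (1975). *Discrete-Parameter Martingales*. North-Holland, Amsterdam.

[9] SAARINEN, H. and TAIPALE, T. (2026). Erlangization of exercise opportunities in optimal stopping. arXiv:2612.16690.
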